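\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\title{Obstructions to deforming divisors on a surface:\\
{\Large Multiplicities of Noether--Lefschetz loci\\
and an application to Hilbert schemes}}
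\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under cohomological conditions on the support of a divisor, we show that
the singularity of its Noether--Lefschetz locus is a product of local
factors, one for each singular point of the support.
As applications we compute the complete local rings and the multiplicities
of non-reduced Noether--Lefschetz loci in $\PP^3$ and of the corresponding
components of the Hilbert scheme of space curves.
\end{abstract}

\section{Introduction}

We study those deformations of a smooth surface $S$ in a smooth projective
$3$-fold $V$ along which the class of a given divisor $D$ stays algebraic.
They form a germ $\NL(D)\subset\Hilb V$ at $[S]$, the
{\em Noether--Lefschetz locus} (or Hodge locus) of $D$. This germ has a
natural scheme structure (\S\ref{general}). Its tangent space is given by
the infinitesimal variation of Hodge structure. Its equations, on the other
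hand, are period integrals, whose higher order terms are hard to control.

Collecting the components with equal coefficients, we write
\begin{equation}\label{eq:D}
D=\sum_{i=1}^r m_iC_i,\qquad C=\sum_{i=1}^r C_i,\qquad
\delta=\sum_{i<j}(C_i.C_j).
\end{equation}
Here the $m_i$ are {\em distinct} nonzero integers and the support $C$ is
reduced. The $C_i$ may be reducible. In this paper we compute the complete
local ring $\hat\OO_{\NL(D)}$ from the singularities of $C$.
The simplest cases are the following (see \S\ref{examples}).

\begin{ex}\label{ex:lines}
Let $C_1,C_2$ be two coplanar lines on a smooth surface $S\subset\PP^3$ of
degree $d\ge6$, or on a general quintic containing them. Then $\NL(D)$ has
codimension $2d-6$, its tangent space has codimension $2d-7$, and
$\hat\OO_{\NL(D)}$ is a power series ring over $\CC[\rho]/(\rho^2)$.
\end{ex}

\begin{ex}\label{ex:conic}
Let $C_1$ be a line and $C_2$ a smooth conic in the same plane, and let $d$
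be large. If they are transversal, then $\hat\OO_{\NL(D)}$ is a power series
ring over $\CC[\rho_1,\rho_2]/(\rho_1^2,\rho_2^2)$. If they are tangent and
$m_1+m_2\ne0$, then $\NL(D)$ still has smooth support and multiplicity $4$,
but it is not a local complete intersection.
\end{ex}

These are instances of the following problem.

\begin{prob}\label{prob}
Determine the scheme structure of a non-reduced Noether--Lefschetz locus,
and in particular its multiplicity, that is, its length at the generic
point.
\end{prob}

We solve it when $\deg S$ is large and $H^1(N'_C)=0$. Here $N'_C$ is the
equisingular normal sheaf, the image of $T_V|_C\to N_{C/V}$. For $V=\PP^3$
it is a quotient of $\OO_C(1)^{\oplus4}$, so the vanishing holds for every
nonspecial curve.

\begin{thm}\label{thm:nodal}
Let $S\subset\PP^3$ be a smooth surface of degree $d$ and $D$ a divisor on
it as in \eqref{eq:D}. Suppose that $C$ is a nodal curve of degree $e$ with
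$H^1(N'_C)=0$, and that $d\ge e+\delta+3$. Then
$$
\hat\OO_{\NL(D)}\simeq
\CC[[t_1,\dots,t_n]][\rho_1,\dots,\rho_\delta]/(\rho_1^2,\dots,\rho_\delta^2),
$$
and $\NL(D)$ has codimension $h^0(\OO_C(d-4))+\delta$ in $|\OO_{\PP^3}(d)|$.
In particular its multiplicity is $2^\delta$.
\end{thm}

For reduced $D$ this belongs to the semiregularity theory of
Kodaira--Spencer and Bloch~\cite{Bloch}. Non-reduced loci were found by
Voisin~\cite{Voisin} for quintics. Maclean~\cite{Maclean} proved the
non-reducedness in Example~\ref{ex:lines} by means of a second order
invariant, and Dan~\cite{Dan} obtained many more non-reduced loci by
comparing tangent spaces with those of flag Hilbert schemes.
Otwinowska~\cite{Otw} described the supports of the loci of small
codimension for large $d$. For combinations of two linear cycles, also in
higher dimension, see Movasati~\cite{Mov} and Kloosterman~\cite{Kl}.
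These works concern supports, tangent spaces and finite jets. To our
knowledge the local rings and the multiplicities have not been determined
before.

The support may in fact have arbitrary singularities. In \S\ref{poles} we
attach to each $p\in\Sing C$ a complete local ring $R_p$, which depends only
on the germs of the $C_i$ at $p$ and on the $m_i$. We write $R\sim R'$ if a
power series ring over $R$ is isomorphic to one over $R'$, both in finitely
many variables.

\begin{thm}\label{thm:general}
Fix $C=\sum C_i\subset\PP^3$ with $H^1(N'_C)=0$, and fix the $m_i$. Then for
every smooth surface $S\supset C$ of sufficiently large degree we have
\begin{equation}\label{eq:product}
\hat\OO_{\NL(D)}\ \sim\ \widehat{\bigotimes}_{p\in\Sing C}R_p.
\end{equation}
The support of $\NL(D)$ is smooth, the dimension of the tangent space is
$\dim\NL(D)+\delta$, and the multiplicity is $2^\delta$.
\end{thm}

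These results carry over to the Hilbert scheme $\Hilb^{sc}\PP^3$ of smooth
connected curves, whose first non-reduced component was found by
Mumford~\cite{Mumford}.

\begin{thm}\label{thm:hilb}
Let $S$ and $D$ be as in Theorem~\ref{thm:nodal} or \ref{thm:general}, and
let $H$ be a plane section. For $l\gg0$ and every smooth
$\Gamma\in|D+lH|$, the complete local ring of $\Hilb^{sc}\PP^3$ at
$[\Gamma]$ is a power series ring over $\hat\OO_{\NL(D)}$. Thus $[\Gamma]$
lies on a unique component, and this component has multiplicity $2^\delta$.
\end{thm}

For the proofs we deform the curves $C_i$ only outside $\Sing C$. They may
acquire poles at the missing points, provided that $\sum m_iC_i$ remains a
Cartier divisor on the whole surface. The technique of admitting a pole in
an infinitesimal deformation and reading the obstruction from a polar part
appears in Mukai--Nasu~\cite{MN}, for poles along a curve and to second
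order. Deformations of punctured curves also occur in Koll\'ar~\cite{Kollar}.
Here we need the obstructions of all orders. Those at $p$ are killed by a
fixed power $\mm_p^{\nu(p)}$ of the maximal ideal. One can take $\nu(p)=0$
if $p$ lies on only one $C_i$, and $\nu(p)=1$ if $p$ is a node.

Let $\Fl(D)$ be the germ of the flag Hilbert scheme which parametrizes
deformations of $S$ together with deformations of all the $C_i$ in it.

\begin{thm}\label{thm:key}
Let $D$ be a divisor as in \eqref{eq:D} on a smooth surface $S\subset V$
with $H^1(\OO_S)=0$. Consider the following conditions.
\begin{enumerate}
\item[{\rm(a)}] $H^1(\OO_S(C))=0$.
\item[{\rm(b)}] The map
$H^0(K_S-C)\to\bigoplus_{p\in\Sing C}\OO_S(K_S-C)\otimes\OO_{S,p}/\mm_p^{\nu(p)}$
is surjective.
\item[{\rm(c)}] $H^1(N_{S/V}(-C))=H^1(N'_C)=0$.
\end{enumerate}
If {\rm(a)} and {\rm(b)} hold, then $\Fl(D)_{\red}\to\NL(D)_{\red}$ is
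smooth. If {\rm(c)} also holds, then $\Fl(D)$ is smooth,
\eqref{eq:product} holds, and the tangent space of $\NL(D)$ has codimension
$h^0(K_S|_C)$ in $H^0(N_{S/V})$.
\end{thm}

Theorem~\ref{thm:key} is proved in \S\ref{obstruction}. We deduce
Theorems~\ref{thm:nodal} and \ref{thm:general} in \S\ref{NL}, and
Theorem~\ref{thm:hilb} in \S\ref{hilb}. Problem~\ref{prob} remains open when
the above conditions fail ({\it cf}.\ Remark~\ref{rmk:limit}).

The ground field is $\CC$. The letters $A,A'$ denote Artinian local
$\CC$-algebras with residue field $\CC$. A surjection $A'\to A$ with kernel
$J$ is {\em small} if $\mm_{A'}J=0$.

\section{Obstruction to deforming divisors}\label{obstruction}

\subsection{General theory}\label{general}

Assume that $H^1(\OO_S)=0$. Let $\mathsf N(A)$ be the set of deformations
$S_A\subset V\times\Spec A$ of $S$ to which $\OO_S(D)$ extends as a line
bundle. Such an extension is unique up to isomorphism. It exists if and only
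if the flat transport of the class of $D$ lies in the Hodge filtration $F^1$
({\it cf}.~\cite[\S4]{Bloch}). Thus $\mathsf N$ is the functor
pro-represented by $\hat\OO_{\NL(D)}$.

We use Schlessinger's theory of hulls~\cite{Sch}. Recall that if a morphism
of functors with hulls is smooth, then the hull of the source is a power
series ring over that of the target.

\begin{lem}\label{lem:hull}
{\rm(1)} Let $\mathsf F$ be a functor with hull $R$, and let $B$ be a
complete Noetherian local $\CC$-algebra with residue field $\CC$. Suppose
that a formal object of $\mathsf F$ over $B$ induces all objects of
$\mathsf F$ and gives a bijection of tangent spaces. Then $B\simeq R$.

{\rm(2)} If $R\sim B$ and $B$ is Artinian, then $R$ is a power series ring
over $B$.
\end{lem}

\begin{proof}
(1) Versality gives a map $R\to B$, and the hypothesis gives maps
$B\to R/\mm_R^n$ for $n\ge2$. They are bijective on cotangent spaces, hence
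surjective. So $R/\mm_R^n$ and $B/\mm_B^n$ have the same length, and
$R\to B$ is an isomorphism.

(2) Let $R[[u]]\simeq B[[t]]$, where $u,t$ are finite sets of variables.
Then $R_{\red}$ is regular. Lift a regular system of parameters of it to
$t'\subset R$. The $B$-algebra map $B[[u,t']]\to B[[t]]$ is an isomorphism
modulo $\mm_B$, hence an isomorphism by flatness. Dividing by $(u)$ gives
$B[[t']]\simeq R$.
\end{proof}

\subsection{Deformations with poles at a point}\label{poles}

Fix $p\in\Sing C$. In this subsection and the next we discard the $C_i$ not
passing through $p$. Put $O=\hat\OO_{S,p}=\CC[[x,y]]$ and $O_A=A\otimes O$.
Let $U$ and $U_A$ be their punctured spectra. Choose equations $h_i$ of
$C_i$, and put
$$
h=\prod h_i,\qquad f_0=\prod h_i^{m_i},\qquad
\delta_p=\sum_{i<j}\dim O/(h_i,h_j).
$$

A {\em deformation with poles} of $D$ over $A$ is a tuple $(C_{i,A})$ of
relative effective Cartier divisors on $U_A$, lifting the $C_i\cap U$, such
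that $\sum m_iC_{i,A}$ is the divisor of a lift $f\in O_A[1/h]^\times$ of
$f_0$. We call such an $f$ {\em admissible}, and use this word also over open
subsets of $U$. Since $H^0(\OO_{U_A})=O_A$, the tuple determines $f$ up to
$1+\mm_AO_A$. Conversely $f$ determines the tuple, because the $C_i$ are
disjoint on $U$ and elements congruent to $1$ modulo $\mm_A$ have unique
$m_i$-th roots congruent to $1$. The deformation is {\em pole-free} if every
$C_{i,A}$ is defined by an element of $O_A$.

Let $\mathsf X(A)$ be the set of deformations with poles, and $\mathsf G(A)$
the group of $A$-automorphisms of $O_A$ which are trivial modulo $\mm_A$.
We put $\mathsf L_p=\mathsf X/\mathsf G$. The pole-free deformations form a
subfunctor $\mathsf L_p^0$.

\begin{lem}\label{lem:torsor}
Let $f$ be admissible over $A$, and let $A'\to A$ be small with kernel $J$.
The local admissible lifts of $f$ form a torsor on $U$ under
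$J\otimes\OO_U(C)$, where $\varphi$ acts as multiplication by $1+\varphi$.
Hence $f$ has an admissible lift if and only if the class
$$
\ob(f)\in J\otimes H^1(U,\OO(C))=J\otimes H^2_p(\OO_S(C))
$$
of this torsor is zero.
\end{lem}

\begin{proof}
Locally on $U$ we have $f=ug^{m_i}$, where $u$ is a unit and $g$ lifts
$h_i$. The admissible lifts are the $u'g'^{m_i}$ with $u',g'$ lifting $u,g$.
Replacing these by $u'(1+a)$ and $g'+b$, with $a,b\in J\otimes\OO_U$,
multiplies the lift by $1+a+m_ib/h_i$. As $m_i\ne0$, the assertion follows.
\end{proof}

\begin{prop}\label{prop:hull}
The functor $\mathsf L_p$ has a hull $R_p$, with tangent space
$$
T_p^1=\coker\bigl(\Der O\to h^{-1}O/O,\ \ v\mapsto v(f_0)/f_0\bigr).
$$
There is an integer $\nu(p)$ such that $\mm_p^{\nu(p)}$ kills $\ob(f)$ for
all $f$ and all small $A'\to A$.
\end{prop}

\begin{proof}
The functors $\mathsf X$ and $\mathsf G$ commute with fibre products
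$A'\times_AA''$ when $A''\to A$ is surjective. Indeed the divisors glue, and
so do the admissible equations after one of them is multiplied by a unit.
Moreover $\mathsf G$ preserves surjections. Hence $\mathsf L_p$ satisfies
Schlessinger's conditions (H1) and (H2). Its tangent space is $T^1_p$ by
Lemma~\ref{lem:torsor}. Since $h$ is reduced and the $m_i$ are nonzero, the
module $T^1_p$ vanishes on $U$ and so has finite length. Therefore a hull
exists.

Write $R_p=Q/I$, where $(Q,\mm)$ is a power series ring. For $n\gg0$ the
small surjection $Q/(\mm I+\mm^n)\to Q/(I+\mm^n)$ has kernel $I/\mm I$. The
obstruction of the versal object along it is an element
$o\in I/\mm I\otimes H^2_p(\OO_S(C))$, independent of $n$. Obstruction
classes are functorial and $\mathsf G$-invariant, so every $\ob(f)$ is the
image of $o$ under a linear map $I/\mm I\to J$. It suffices to choose
$\nu(p)$ with $\mm_p^{\nu(p)}o=0$.
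\end{proof}

An isomorphism of singular plane curve germs extends to the ambient formal
planes. Hence $R_p$ and $\nu(p)$ do not depend on the smooth surface $S$
containing $C$.

\subsection{Computation of the local factors}\label{computation}

\begin{prop}\label{prop:node}
If $p$ is a node at which $C_1$ meets $C_2$, then
$R_p\simeq\CC[\rho]/(\rho^2)$ and one can take $\nu(p)=1$.
\end{prop}

\begin{proof}
Let $h_1=y$ and $h_2=x$. Lifts of the two branches to $U_A$ have the form
$$
y=a(x),\quad a\in\mm_A\otimes\CC((x)),\qquad\qquad
x=b(y),\quad b\in\mm_A\otimes\CC((y)).
$$
Suppose that the power series parts $a_+,b_+$ have coefficients in
$\mm_A^n$. In the coordinates $x-b_+(y)$, $y-a_+(x)$ the new power series
parts have coefficients in $\mm_A^{n+1}$. We may therefore assume that
$a\in x^{-1}A[x^{-1}]$ and $b\in y^{-1}A[y^{-1}]$.

An admissible $f=f_0\exp\varphi$ is the same as an element
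$\varphi\in\mm_A\otimes O[1/xy]$ with
$$
\varphi-m_1\log(1-a/y)\in O_A[1/x],\qquad
\varphi-m_2\log(1-b/x)\in O_A[1/y].
$$
Both logarithms are linear combinations of the monomials $x^{-j}y^{-k}$ with
$j,k\ge1$. These monomials form a basis of $O[1/xy]/(O[1/x]+O[1/y])$. So
$\varphi$ exists if and only if
\begin{equation}\label{eq:log}
m_1\log(1-a/y)=m_2\log(1-b/x).
\end{equation}
Let $a_1,b_1$ be the residues of $a,b$. The coefficients of $y^{-1}$ in
\eqref{eq:log} give $m_1a=m_2b_1/x$, and those of $x^{-1}$ give
$m_2b=m_1a_1/y$. Hence $a=m_2\rho/x$ and $b=m_1\rho/y$ for some
$\rho\in\mm_A$. The difference of the two sides of \eqref{eq:log} is then
\begin{equation}\label{eq:difference}
\frac{m_1m_2(m_1-m_2)}2\,\frac{\rho^2}{x^2y^2}
+(\text{a multiple of }\rho^3).
\end{equation}
Since $m_1\ne m_2$, it vanishes if and only if $\rho^2=0$. We thus have an
object over $\CC[\rho]/(\rho^2)$ which induces all objects of $\mathsf L_p$.
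As $\dim T^1_p=1$, Lemma~\ref{lem:hull}\,(1) gives the first assertion.

Let $A'\to A$ be small and lift $\rho$ to $\rho'$. Then $\rho'^2\in J$ and
$\rho'^3=0$. On the cover $\{x\ne0\}\cup\{y\ne0\}$ of $U$, the class $\ob(f)$
is represented, up to sign, by \eqref{eq:difference} for $\rho'$. Finally the
class of $x^{-2}y^{-2}$ in
$$
H^1(U,\OO(C))=O[1/xy]\big/\bigl(y^{-1}O[1/x]+x^{-1}O[1/y]\bigr)
$$
is killed by $x$ and by $y$.
\end{proof}

Now let $p$ be arbitrary. Choose coordinates such that the $h_i$ are
Weierstrass polynomials in $y$. A lift $C_{i,A}$ of $C_i\cap U$ is finite and
flat over $A((x))$. It is therefore defined by a unique monic lift
$g_i\in A((x))[y]$ of $h_i$. Let $p_k(g_i)$ be the $k$-th power sum of the
roots of $g_i$, and put
$$
s_k=\sum_i m_i\,p_k(g_i)\in A((x))\qquad(k\ge0).
$$

\begin{lem}\label{lem:sums}
The tuple $(C_{i,A})$ is a deformation with poles if and only if
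$s_k\in A[[x]]$ for all $k$. It is pole-free if and only if
$g_i\in A[[x]][y]$ for all $i$.
\end{lem}

\begin{proof}
The second assertion is the Weierstrass preparation theorem. For the first,
let $M$ be the $\CC[[x]]$-module of fractions $q/h^n$ with $q\in\CC[[x]][y]$
and $\deg_yq<n\deg_yh$. Weierstrass division gives
$$
O[1/h]=O\oplus M,\qquad O[1/xh]=O[1/x]\oplus M[1/x].
$$
The element $\theta=\sum m_i\log(g_i/h_i)$ lies in $\mm_A\otimes M[1/x]$. An
admissible $f$ exists if and only if $\theta$ is congruent modulo
$\mm_A\otimes O[1/x]$ to an element of $\mm_A\otimes O[1/h]$, that is, if and
only if $\theta\in\mm_A\otimes M$. Since $h$ is monic, this holds exactly
when the expansion of $\theta$ in $y^{-1}$ has coefficients in $A[[x]]$. For
$k\ge1$ the coefficient of $y^{-k}$ is $-(s_k-\sum m_ip_k(h_i))/k$.
\end{proof}

The next proposition says that poles occur only infinitesimally. Its proof
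uses the classical argument of Fatou for rational power series.

\begin{prop}\label{prop:nilpotent}
A map $R_p\to A$ induces a pole-free deformation if and only if it factors
through $(R_p)_{\red}$. The ring $(R_p)_{\red}$ is regular, and
$\dim T^1_p=\dim R_p+\delta_p$.
\end{prop}

\begin{proof}
Represent the versal object by compatible polynomials $g_i$ over the rings
$R_p/\mm^n$. Let $\mathfrak n\subset R_p$ be the ideal generated by their
coefficients of negative powers of $x$. By Lemma~\ref{lem:sums}, a map
$R_p\to A$ gives a pole-free deformation exactly when it kills $\mathfrak n$.
So $R_p/\mathfrak n$ is a hull of $\mathsf L^0_p$. Equations in $O_A$ can
always be lifted, so this ring is regular.

To see that $\mathfrak n$ is nilpotent, it suffices to show that it is killed
by every local homomorphism $R_p\to\CC[[\tau]]$. Such a homomorphism gives
monic polynomials $g_i$ over $\CC((x))[[\tau]]$ for which all $s_k$ lie in
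$B=\CC[[\tau,x]]$. We must show that $g_i\in B[y]$.

Let $\alpha_1,\dots,\alpha_n$ be the roots of $\prod g_i$ in an algebraically
closed field $K\supset\CC((x))[[\tau]]$. They are distinct, because $h$ is
separable over $\CC((x))$. Put $\mu_j=m_i$ if $g_i(\alpha_j)=0$, so that
$s_k=\sum_j\mu_j\alpha_j^k$. Let $W$ be the image of the ring homomorphism
$B[y]\to K^n$, $q\mapsto(q(\alpha_j))_j$. The map
$$
W\longrightarrow B^n,\qquad
(w_j)\longmapsto\Bigl(\sum_j\mu_jw_j\alpha_j^k\Bigr)_{0\le k<n}
$$
is injective by the Vandermonde determinant. Hence $W$ is a finite
$B$-module, and the $\alpha_j$ are integral over $B$.

An automorphism of $K$ over $\operatorname{Frac}B$ fixes the rational
function
$$
\sum_j\frac{\mu_j}{y-\alpha_j}=\sum_{k\ge0}s_ky^{-k-1}.
$$
It therefore permutes the poles and preserves their residues. Since the $m_i$
are distinct, it fixes every $g_i$. So the coefficients of $g_i$ lie in
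$\operatorname{Frac}B$ and are integral over $B$. They lie in $B$, since $B$
is normal. Thus $\mathfrak n$ is the nilradical.

The tangent space of $\mathsf L^0_p$ is the image in $T^1_p$ of
$\sum h_i^{-1}O$, and this module contains $O$ and every $v(f_0)/f_0$. Its
codimension is therefore the colength of $I_r=(h/h_1,\dots,h/h_r)$. Let
$I_{r-1}$ be the analogous ideal for $h_1,\dots,h_{r-1}$. The exact sequence
$$
0\to O/I_{r-1}\xrightarrow{\ h_r\ }O/I_r\to O/(h_r,\,h_1\cdots h_{r-1})\to0
$$
shows by induction that this colength is $\delta_p$.
\end{proof}

If $p$ lies on only one $C_i$, then $\delta_p=0$ and $R_p$ is regular. All
obstructions at $p$ then vanish, and we take $\nu(p)=0$.

\subsection{From local to global}\label{global}

We now prove Theorem~\ref{thm:key}. Put $S^\circ=S\setminus\Sing C$. Let
$\mathsf P(A)$ be the set of deformations $S_A\subset V\times\Spec A$ of $S$,
together with relative effective Cartier divisors $C_{i,A}$ on $S^\circ_A$
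lifting the $C_i\cap S^\circ$, such that $\sum m_iC_{i,A}$ extends to a
Cartier divisor $D_A$ on $S_A$ lifting $D$. The extension is unique. As
before, $\mathsf P$ commutes with fibre products along surjections. We have
natural morphisms
$$
\mathsf N\longleftarrow\mathsf P\longrightarrow\prod_{p\in\Sing C}\mathsf L_p.
$$
We show that both are smooth. Let $A'\to A$ be small with kernel
$\CC\varepsilon$, and let $\xi=(S_A,C_{i,A})\in\mathsf P(A)$.

\medskip\noindent
{\bf Step 1.} {\it Under {\rm(a)} and {\rm(b)}, the morphism
$\mathsf P\to\mathsf N$ is smooth.}

\begin{proof}
Let $S_{A'}$ be a lift of $S_A$ carrying a line bundle $\mathcal M$ which
extends $\OO_S(D)$. Since $H^1(\OO_S)=0$, we have
$\mathcal M|_{S_A}\simeq\OO(D_A)$. Let $s$ be the corresponding rational
section of $\mathcal M|_{S_A}$, with divisor $D_A$. The computation of
Lemma~\ref{lem:torsor} shows that the local admissible lifts of $s$ to
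rational sections of $\mathcal M$ form a torsor under $\OO_{S^\circ}(C)$.
Denote its class by $\tau$, and consider the exact sequence
$$
H^1(S,\OO(C))\to H^1(S^\circ,\OO(C))\to
\bigoplus_pH^2_p(\OO_S(C))\xrightarrow{\ \gamma\ }H^2(S,\OO(C)).
$$
Choose formal coordinates on $S_{A'}$ and a trivialization of $\mathcal M$
at $p$. Then $s$ becomes an admissible element $f_p$, and the image of $\tau$
at $p$ is $\ob(f_p)$. It is killed by $\mm_p^{\nu(p)}$.

By local duality and Serre duality, the restriction of $\gamma$ to the sum of
the annihilators of the $\mm_p^{\nu(p)}$ is the transpose of the map in (b).
It is therefore injective, and all the $\ob(f_p)$ vanish. Now (a) gives
$\tau=0$. Hence $s$ has an admissible lift, whose divisor is a lift of $\xi$
on the given surface $S_{A'}$.
\end{proof}

Next we describe all lifts of $\xi$. With $f_0$ a local equation of $D$, put
$$
\mathcal N=\coker\bigl(T_S\to T_V|_S\oplus\OO_C(C),\ \
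v\mapsto(v,\,-v(f_0)/f_0)\bigr).
$$
A local section $v$ of $T_V|_S$ acts on local lifts of $\xi$ through the
automorphism $1+\varepsilon v$ of $V\times\Spec A'$. A local section
$\varphi$ of $\OO_S(C)/\OO_S=\OO_C(C)$ acts by multiplying the equation of
the divisor by $1+\varepsilon\varphi$. Together they act locally
transitively: the first action is transitive on lifts of the surface, and the
second on lifts of the divisor inside a fixed surface. For the latter we use
that sections of $\OO_S(C)$ extend across points. The stabilizer is the image
of $T_S$.

Thus the lifts of $\xi$ form a torsor under $\mathcal N$ whenever they exist
locally. In particular $\mathsf P$ has the finite-dimensional tangent space
$H^0(\mathcal N)$, and it is pro-represented by a ring $R_{\mathsf P}$.

\medskip\noindent
{\bf Step 2.} {\it Under {\rm(c)}, we have $H^1(\mathcal N)=0$ and
$\mathsf P\to\prod\mathsf L_p$ is smooth.}

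\begin{proof}
Let $\mathcal N'\subset\mathcal N$ be the image of $T_V|_S$. Then
$\mathcal N/\mathcal N'=\bigoplus_pT^1_p$. For $v\in T_S$, the function
$v(f_0)/f_0$ is regular if and only if $v$ is tangent to $C$. Hence
$\mathcal N'=T_V|_S/T_S(-\log C)$. Every derivation of $\OO_C$ lifts locally
to $T_S(-\log C)$, so we have an exact sequence
$$
0\to N_{S/V}(-C)\to\mathcal N'\to N'_C\to0.
$$
By (c) we get $H^1(\mathcal N')=0$. Therefore $H^1(\mathcal N)=0$, and
$H^0(\mathcal N)\to\bigoplus T^1_p$ is surjective.

Suppose that lifts $\eta_p\in\mathsf L_p(A')$ of the images of $\xi$ are
given. Local lifts of $\xi$ exist on $S^\circ$. On a small affine
neighbourhood $W$ of $p$, lift the surface arbitrarily. The obstruction to
lifting the divisor lies in $H^1(W\setminus p,\OO(C))=H^2_p(\OO_S(C))$ and
equals $\ob(f_p)$. It vanishes because $\eta_p$ exists. As
$H^1(\mathcal N)=0$, there is a global lift $\xi'$.

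Since $\mathsf G(A')\to\mathsf G(A)$ is surjective, $\eta_p$ and the germ of
$\xi'$ at $p$ can be represented by elements of $\mathsf X(A')$ with the same
image in $\mathsf X(A)$. They differ by some $\varphi_p\in h^{-1}O/O$. Choose
a section of $\mathcal N$ with class $[\varphi_p]\in T^1_p$ for every $p$.
Its action moves $\xi'$ to a lift with the prescribed images $\eta_p$,
because the action of $T_V|_S$ does not change local isomorphism classes.
\end{proof}

\medskip\noindent
{\bf Step 3.} The completion of $\Fl(D)$ is the inverse image of
$\prod\mathsf L^0_p$ in $\mathsf P$. Indeed, by the exponential map, the
obstruction to extending the line bundle $\OO(C_{i,A})$ across $p$ lies in
$\mm_A\otimes H^2_p(\OO_S)$, and this group is unchanged by completion. Once
the line bundle extends, so does its section. By
Proposition~\ref{prop:nilpotent}, the ring $\hat\OO_{\Fl(D)}$ is therefore the
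quotient of $R_{\mathsf P}$ by a nilpotent ideal. By Step~1, $R_{\mathsf P}$
is a power series ring over $\hat\OO_{\NL(D)}$. This proves the first
assertion.

Assume (c) as well. By Step~2, $R_{\mathsf P}$ is also a power series ring
over $\widehat\bigotimes R_p$, which gives \eqref{eq:product}. By base change
$\Fl(D)$ is smooth over $\prod\mathsf L^0_p$, hence smooth. Finally, by
Step~1 the tangent space of $\NL(D)$ is the image of
$H^0(\mathcal N)\to H^0(N_{S/V})$. From the exact sequence
$$
0\to\OO_C(C)\to\mathcal N\to N_{S/V}\to0
$$
and $H^1(\mathcal N)=0$, its codimension is $h^1(\OO_C(C))=h^0(K_S|_C)$.
This completes the proof of Theorem~\ref{thm:key}. \qed

\section{Application to Noether--Lefschetz loci}\label{NL}

In this section $V=\PP^3$ and $\deg S=d$. We have $H^1(\OO_S)=0$,
$K_S=\OO_S(d-4)$ and $H^1(\OO_S(n)(-C))=H^1(\mathcal I_C(n))$ for all $n$.
So (a) and the first half of (c) amount to
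\begin{equation}\label{eq:vanishing}
H^1(\mathcal I_C(d-4))=H^1(\mathcal I_C(d))=0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:nodal}}

The ideal sheaf of a reduced curve of degree $e$ is $e$-regular
(see \cite{GLP}, Theorem~1.1 and the remark on reducible curves following its
proof). Hence $\mathcal I_C(e)$ is generated by global sections, and
$H^1(\mathcal I_C(n))=0$ for $n\ge e-1$. This gives \eqref{eq:vanishing}.

By \S\ref{computation} we have $\nu(p)=1$ at the $\delta$ nodes lying on two
of the $C_i$, and $\nu(p)=0$ at the other nodes. The line bundle
$\OO_S(e)(-C)$ is generated by global sections, and forms of degree at least
$\delta-1$ separate $\delta$ points. Since $d-4-e\ge\delta-1$, condition (b)
holds.

Thus Theorem~\ref{thm:key} applies. The factor $R_p$ is $\CC[\rho]/(\rho^2)$
at the $\delta$ nodes of the first kind and is regular at the others.
Lemma~\ref{lem:hull}\,(2) now gives the ring in the statement. The tangent
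space has codimension $h^0(\OO_C(d-4))$, and its dimension exceeds
$\dim\NL(D)$ by $\delta$. This gives the codimension. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

The integers $\nu(p)$ do not depend on $S$. By Serre vanishing, for large $d$
we have \eqref{eq:vanishing}, and the map
$$
H^0(\mathcal I_C(d-4))\to
\bigoplus_p\mathcal I_C(d-4)\otimes\OO_{\PP^3,p}/\mm_p^{\nu(p)}
$$
is surjective. This implies (b) for every smooth $S\supset C$ of degree $d$.
Theorem~\ref{thm:key} gives \eqref{eq:product}. The assertions on the support
and the tangent space follow from Proposition~\ref{prop:nilpotent}, since
$\delta=\sum\delta_p$.

For the multiplicity we may assume $d\ge\deg C+\delta+3$. Both $\Fl(D)$ and
the map $\Fl(D)\to\NL(D)_{\red}$ are smooth, and $\delta$ is constant on
$\Fl(D)$. By Theorem~\ref{thm:nodal} it is therefore enough to prove the
following.

\medskip\noindent
{\bf Claim.} {\it At a general point of $\Fl(D)$, the support $C'$ is nodal
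and $H^1(N'_{C'})=0$.}

\begin{proof}
The quotient $N_{C'/\PP^3}/N'_{C'}$ is the sheaf $\mathcal T^1_{C'}$ of first
order deformations of the singularities of $C'$. So $H^1(N'_{C'})=0$ if and
only if $H^1(N_{C'/\PP^3})=0$ and $H^0(N_{C'/\PP^3})\to H^0(\mathcal T^1_{C'})$
is surjective. This is an open condition, by semicontinuity and Nakayama's
lemma.

Nodality is also open, so we need only one arc in $\Fl(D)$ with nodal generic
fibre. At each $p$ take convergent equations $h_i$, and consider the
deformation $h_i=c_i\tau$ with general constants $c_i$. Each $h_i$ has at most
an isolated critical point. The critical values of the finite map $(h_i,h_j)$
lie on a curve germ, and the image of $(h_i,h_j,h_k)$ is a surface germ.
Neither contains a general line through the origin. Hence for small
$\tau\ne0$ the curves $h_i=c_i\tau$ are smooth and pairwise transversal, with
no triple point. Since $\Fl(D)$ is smooth over $\prod\mathsf L^0_p$, some
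formal arc in $\Fl(D)$ induces these deformations at all $p$. Its generic
fibre is nodal.
\end{proof}

This proves Theorem~\ref{thm:general}.

\subsection{Examples}\label{examples}

\begin{ex}[Plane curves]
Let $C=\{z=g=0\}$ be a nodal plane curve of degree $e\le3$, and let
$S=\{zF+gG=0\}$ be smooth. Then \eqref{eq:vanishing} holds for every $d$, and
$H^1(\OO_C(1))=0$. At a node $p$ we have $F(p)\ne0$, so $g$ generates
$\OO_S(-C)$ there and $z=-gG/F$. Hence (b) holds if forms of degree $d-4-e$
separate the nodes. It also holds if $G$ vanishes at no node and forms of
degree $d-5$ separate them.

For $e=2$ this gives Example~\ref{ex:lines}. For $e=3$, $d\ge6$ and general
$S$, we get multiplicity $4$ for a line and a conic, and multiplicity $8$ for
a triangle with three distinct coefficients.
\end{ex}

\begin{ex}[Tangent branches]
Suppose that only $C_1$ and $C_2$ pass through $p$, that they are smooth with
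contact of order $k$, and that $m_1+m_2\ne0$. Their lifts have the form
$y=a(x)$ and $y=b(x)$, and we choose $x$ so that $w=a-b$ lifts $x^k$. By
Lemma~\ref{lem:sums}, $s_1=m_1a+m_2b$ has no pole. After a translation of $y$
we may assume $s_1=0$. Then $s_j=c_jw^j$ with constants $c_j$, where
$$
c_2=\frac{m_1m_2}{m_1+m_2}\ne0,\qquad
c_3=\frac{m_1m_2(m_2-m_1)}{(m_1+m_2)^2}\ne0.
$$
So the condition of Lemma~\ref{lem:sums} is $w^2,w^3\in A[[x]]$. Multiplying
$y$ by a unit and translating $x$, we can arrange that
$w^2=x^{2k}+u_2x^{2k-2}+\dots+u_{2k}$. A direct computation gives
$T^1_p\simeq\CC[x]/(x^{2k-1})$. Hence Lemma~\ref{lem:hull}\,(1) shows that
$R_p=\CC[[u_2,\dots,u_{2k}]]/I$, where $I$ is generated by the coefficients of
the negative powers of $x$ in
$$
x^{3k}\,(1+u_2x^{-2}+\dots+u_{2k}x^{-2k})^{3/2}.
$$

Let $k=2$ and give $u_j$ weight $j$. The first three generators of $I$ have
weights $7,8,9$, and contain the monomials $u_3u_4$, $u_4^2$, $u_3^3$
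respectively. They are part of a minimal system of generators, whereas $I$ has
height $\delta_p=2$. So $R_p$ is not a complete intersection. Together with
Theorem~\ref{thm:general}, this gives the second half of
Example~\ref{ex:conic}.
\end{ex}

\begin{ex}[Large multiplicity]
Let $C$ be a chain of $e$ lines with coefficients $1,2,1,2,\dots$. Then
$H^1(\OO_C(1))=0$ and $\delta=e-1$. For $d\ge2e+2$ a general surface of
degree $d$ through $C$ is smooth, since $\mathcal I_C(d)$ is generated by
global sections and $C$ is nodal. By Theorem~\ref{thm:nodal}, in every degree
$d\ge6$ there is a Noether--Lefschetz locus of multiplicity
$2^{\lfloor d/2\rfloor-2}$.
\end{ex}

\begin{rmk}\label{rmk:limit}
Step~2 can fail when $H^1(N'_C)\ne0$. Let $C_1$ be a smooth plane quartic, and
$C_2$ a line which meets it at $p$ and does not lie in its plane. A first
order deformation with $\rho\ne0$ moves $C_1$ with a simple pole at $p$ in the
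direction of $C_2$. Its component normal to the plane would be a rational
section of $\OO_{C_1}(1)\simeq\omega_{C_1}$ with a single simple pole,
contrary to the residue theorem.
\end{rmk}

\section{Application to Hilbert schemes}\label{hilb}

We prove Theorem~\ref{thm:hilb} by passing through the flag Hilbert scheme, as
in Kleppe~\cite{Kleppe} and Dan~\cite{Dan}. For $l\gg0$ the divisor $D+lH$ is
very ample, so $\Gamma$ is connected. By Serre vanishing and duality,
$$
H^1(\OO_S(\Gamma))=0,\qquad
H^0(N_{S/\PP^3}(-\Gamma))=H^1(N_{S/\PP^3}(-\Gamma))=0.
$$
Let $\mathsf F$ be the deformation functor of the flag
$\Gamma\subset S\subset\PP^3$. Take $(\Gamma_A,S_A)\in\mathsf F(A)$ and a
small surjection $A'\to A$ with kernel of length one.

Given a lift $\Gamma_{A'}$, the local lifts of $S_A$ containing it form a
torsor under $N_{S/\PP^3}(-\Gamma)$. So there is exactly one global lift.
Hence $\mathsf F$ is pro-represented by the complete local ring of
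$\Hilb^{sc}\PP^3$ at $[\Gamma]$.

On the other hand, the line bundle $\OO_{S_A}(\Gamma_A)(-l)$ extends
$\OO_S(D)$, so there is a morphism $\mathsf F\to\mathsf N$. Given a lift
$S_{A'}\in\mathsf N(A')$, the line bundle $\OO_{S_A}(\Gamma_A)$ extends to
$S_{A'}$. Its section extends because $H^1(\OO_S(\Gamma))=0$. Thus
$\mathsf F\to\mathsf N$ is smooth, which is the first assertion of
Theorem~\ref{thm:hilb}. The second follows from Theorems~\ref{thm:nodal} and
\ref{thm:general}. \qed

\end{document}
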